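\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{a4wide}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dxv}{\,\mathrm{d}x\,\mathrm{d}v}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\un}{\mathbb{I}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf Products of powers and the weak Harnack inequality for kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the weak Harnack inequality of J.~Guerand and C.~Imbert (2021) for kinetic Fokker-Planck equations with rough coefficients. The super-solution $f$ is paired with a potential $h$ of the adjoint Kolmogorov equation with constant coefficients. We differentiate in time the integral of a small power of $f$ times the square of a truncation of $h$, and then do the same with $f$ and $h$ exchanged. The theorem follows from these two computations, both made at unit scale. The proof uses no Poincar\'e or Sobolev inequality, no local boundedness theorem, no covering argument and no lemma of John-Nirenberg or Bombieri-Giusti type.
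\end{abstract}

\section{Introduction}

We consider non-negative super-solutions of the equation
\begin{equation}\label{e:main}
(\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot(A\nabla_vf)+B\cdot\nabla_vf+S
\end{equation}
in the variables $z=(t,x,v)\in\R\times\R^d\times\R^d$. The source $S$ is essentially bounded. The coefficients are only measurable and, for two constants $0<\lambda\le\Lambda$, they satisfy almost everywhere
\begin{equation}\label{e:ell}
A\xi\cdot\xi\ge\lambda|\xi|^2\quad\text{and}\quad|A\xi|\le\Lambda|\xi|\quad\text{for all }\xi\in\R^d,\qquad|B|\le\Lambda .
\end{equation}
This covers symmetric matrices with eigenvalues in $[\lambda,\Lambda]$.

\subsection{Main result}

Let $\Omega=I\times B^x\times B^v$ be the product of a bounded open interval and two open balls. We call $f$ a \emph{super-solution} of \eqref{e:main} in $\Omega$ if $f$ and $\nabla_vf$ belong to $L^2(\Omega)$ and \eqref{e:main} holds in $\D'(\Omega)$ with $\ge$ in place of $=$. The weak super-solutions of \cite{gi} have these properties.

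\begin{theorem}[Weak Harnack inequality]\label{t:whi}
Let
\begin{equation}\label{e:p}
\omega=\frac12\qquad\text{and}\qquad p=\frac{\lambda}{2(1+\Lambda)^2}.
\end{equation}
There exist $R_0=R_0(d)$ and $C=C(d,\lambda,\Lambda)$ with the following property. Assume that \eqref{e:ell} holds in $Q^0=(-1,0)\times B_{R_0}\times B_{R_0}$ and that $S\in L^\infty(Q^0)$. Then every non-negative super-solution $f$ of \eqref{e:main} in $Q^0$ satisfies
\[
\left(\int_{Q_-}f^p\dz\right)^{\frac1p}\le C\left(\inf_{Q_+}f+\|S\|_{L^\infty(Q^0)}\right),
\]
where $Q_-=(-1,-1+\omega^2]\times B_{\omega^3}\times B_\omega$ and $Q_+=(-\omega^2,0]\times B_{\omega^3}\times B_\omega$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{gi}, with a few small improvements. The exponent $p$ is explicit and independent of $d$, and $R_0$ is independent of $\lambda,\Lambda$. The matrix $A$ need not be symmetric, and we assume neither $f\in L^\infty_tL^2_{x,v}$ nor $(\partial_t+v\cdot\nabla_x)f\in L^2_{t,x}H^{-1}_v$. The estimate for $\omega=1/2$ clearly implies the one for any smaller $\omega$.
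\end{remark}

\begin{remark}
In the preprint version of \cite{gi}, the norm of $S$ in Theorem~1.1 is taken over $Q_+$. This is a misprint for $Q^0$, which is the set appearing in the Harnack inequality of the same article. Indeed, for any $\omega<1$, the function $f=(-\omega^2-t)_+$ solves \eqref{e:main} with $S=-\un_{\{t<-\omega^2\}}$. Both $f$ and $S$ vanish in $Q_+$, whereas $\int_{Q_-}f^p\dz>0$.
\end{remark}

\subsection{Historical background and motivations}

\paragraph{Elliptic and parabolic equations.}
The regularity theory for equations in divergence form with measurable coefficients goes back to E.~De Giorgi \cite{dg} and J.~Nash \cite{nash}. The parabolic Harnack and weak Harnack inequalities are due to J.~Moser \cite{moser64} and N.~S.~Trudinger \cite{tru}. Moser estimates positive and negative powers of the solution separately. The delicate step, known as the crossover, is to connect the two families of estimates. He achieves it with an estimate of the logarithm, combined with a parabolic John-Nirenberg lemma in \cite{moser64} and with a lemma of E.~Bombieri and E.~Giusti \cite{bg} in \cite{moser71}.

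\paragraph{Kinetic equations.}
For equations of the form \eqref{e:main}, local boundedness was obtained by A.~Pascucci and S.~Polidoro \cite{pp}, H\"older continuity by W.~Wang and L.~Zhang \cite{wz}, and the Harnack inequality by F.~Golse, C.~Imbert, C.~Mouhot and A.~F.~Vasseur \cite{gimv}. J.~Guerand and C.~Imbert \cite{gi} prove Theorem~\ref{t:whi} by applying local boundedness and a weak Poincar\'e inequality to the logarithm of $f$. The resulting expansion of positivity is iterated along stacked cylinders and inserted in the Ink-spots theorem of \cite{is}.

\paragraph{Later proofs.}
J.~Guerand and C.~Mouhot \cite{gm} gave a proof in De Giorgi's style. It rests on a Poincar\'e inequality obtained from trajectories, an intermediate value lemma and a covering argument, and it was simplified in \cite{nz,adglmr,bm}. H.~Dietert, C.~Mouhot, L.~Niebel and R.~Zacher \cite{dmnz} constructed critical trajectories and used them to carry out the Moser-Bombieri-Giusti scheme. They obtain the optimal range $p<1+\frac1{2d}$, which we do not pursue. H.~Dietert and L.~Niebel \cite{dn} reach the Harnack inequality for solutions by Nash's method, starting from these trajectories and from upper bounds on the fundamental solution of the rough equation.

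The above proofs of the weak Harnack inequality all have three parts:
\begin{enumerate}
\item a gain of integrability, iterated on nested cylinders to get local boundedness;
\item a kinetic Poincar\'e inequality, or an estimate of the logarithm along trajectories;
\item a covering argument over all scales, or the Bombieri-Giusti lemma.
\end{enumerate}
In this article, a single energy estimate (Proposition~\ref{p:cross}) replaces the second and third parts. Its mirror image, followed by a scalar differential inequality, replaces the first (Proposition~\ref{p:measure}). No result about equations with rough coefficients is taken from the literature.

\paragraph{Related ideas.}
The closest earlier work is by H.~Dietert and J.~Hirsch \cite{dh}. They avoid the Poincar\'e inequality by means of a smooth dual problem whose source is the indicator function of a set, and we use the same kind of auxiliary function. They combine it with the log-transform and a De Giorgi iteration, and they conclude with an expansion of positivity rather than an $L^p$ bound. Kolmogorov's kernel \cite{kol} was already applied to rough equations in \cite{pp,wz}, and the positivity of the potential of a set is used in \cite[Lemma~3.2]{gi}.

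Differentiating a function of two solutions along their flows is the principle of the Bellman function method, see for instance \cite{cd}. A two-solution entropy is also central to the recent kinetic Aleksandrov estimate presented in \cite{abp}. In Section~\ref{s:whi} we subtract $f$ from a fixed smooth function, as is customary in non-divergence form, and we conclude with the classical differential form of De Giorgi's level set argument \cite{stam,lu}. What we believe to be new is the use of the two products described next.

\subsection{A crossover inequality}

The cylinders $Q_-$ and $Q_+$ are connected through
\[
Q_*=(-\tfrac12,0)\times B_1\times B_1 .
\]
From now on, $\omega$ and $p$ are given by \eqref{e:p}, $R_0$ is given by Lemma~\ref{l:pot} below, and \eqref{e:ell} holds in $Q^0$.

\begin{proposition}[Crossover inequality]\label{p:cross}
Let $f$ be a non-negative super-solution of \eqref{e:main} in $Q^0$ with $S=0$. For every measurable set $E\subset Q_*$,
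\[
|E|^2\int_{Q_-}f^p\dz\le C_d\int_Ef^p\dz,
\]
where $C_d$ depends only on $d$.
\end{proposition}

Here is the idea. Let $h$ solve $(\partial_t+v\cdot\nabla_x+\Delta_v)h=-\un_E$ backward in time. If $A=\Id$ and $B=0$, one would differentiate $\int fh\dxv$. For a general $A$ this produces the term $(\Id-A)\nabla_vf\cdot\nabla_vh$, which has no sign. We differentiate $\int f^ph^2\dxv$ instead. Since $f$ evolves forward and $h$ backward, the concavity of $f\mapsto f^p$ and the convexity of $h\mapsto h^2$ produce two squares \emph{of the same sign}, with coefficients of order $p$ and $1$. Together they absorb a cross term of order $\sqrt p$, and the actual cross term is only of order $p$. To localize, it is enough to truncate $h$ at a small level.

\subsection{A measure estimate}

It remains to find a set $E$, not too small, on which $f$ is controlled by its infimum over $Q_+$. This is a form of De Giorgi's first lemma.

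\begin{proposition}[Measure estimate]\label{p:measure}
Let $f$ be a non-negative super-solution of \eqref{e:main} in $Q^0$ with $S=0$. If $\inf_{Q_+}f\le1$, then
\[
|\{f<2\}\cap Q_*|\ge\delta_0,
\]
where $\delta_0>0$ depends only on $d,\lambda,\Lambda$.
\end{proposition}

This statement is known, since it follows from the local boundedness of sub-solutions \cite{pp,gimv}. We prove it directly by exchanging the roles in the previous computation: the power $p$ is put on the potential, and the square on a truncation of $f$.

\paragraph{Organization of the article.}
Section~\ref{s:prelim} contains a chain rule, three bounds on the potential, and the form of Young's inequality that determines $p$. Proposition~\ref{p:cross} is proved in Section~\ref{s:cross}. Proposition~\ref{p:measure} and Theorem~\ref{t:whi} are proved in Section~\ref{s:whi}. The routine justification of the chain rule is in Appendix~\ref{a:chain}.

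\paragraph{Notation.}
We write $\T=\partial_t+v\cdot\nabla_x$ and $s_+=\max(s,0)$. The ball $B_r\subset\R^d$ is open and centered at the origin. A set $E$ has Lebesgue measure $|E|$ and indicator function $\un_E$. Infima are essential infima, and $\D(\Omega)=C_c^\infty(\Omega)$. The letters $c$ and $C$ denote positive constants that depend only on $d,\lambda,\Lambda$ and may change from line to line.

\section{Weak solutions and potentials}\label{s:prelim}

\subsection{Weak solutions}

The following inequality is what one obtains by formally multiplying the equation by $\beta'(f-\psi)\varphi$.

\begin{lemma}[Chain rule]\label{l:chain}
Let $f$ be a super-solution of \eqref{e:main} with $S=0$ in $\Omega=I\times B^x\times B^v$. Let $\psi\in C^\infty(\R^{1+2d})$, and let $\beta\in C^1(\R)$ have a non-negative, Lipschitz continuous derivative. Let $\varphi\in C^1(\R^{1+2d})$ be non-negative, with $\varphi(t,\cdot)$ supported in a fixed compact subset of $B^x\times B^v$ for $t\in I$. Set $g=f-\psi$ and $\zeta=\beta'(g)\varphi$. Then, in $\D'(I)$,
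\[
\ddt\int\beta(g)\varphi\dxv\ge\int\Big[\beta(g)\T\varphi-A\nabla_vf\cdot\nabla_v\zeta+(B\cdot\nabla_vf-\T\psi)\zeta\Big]\dxv .
\]
\end{lemma}

\subsection{Potentials}

In order to deal only with smooth potentials, we use sources $\chi\in\D(Q_*)$ with $0\le\chi\le1$. The indicator function of any measurable subset of $Q_*$ is an almost everywhere limit of such functions.

\begin{lemma}[Potentials]\label{l:pot}
There exist $c_0>0$ and $R_0>3$, depending only on $d$, with the following property. Let $\chi\in\D(Q_*)$ satisfy $0\le\chi\le1$ and $m:=\int\chi\dz>0$. Then there is a non-negative $h\in C^\infty(\R^{1+2d})$, vanishing for all $t$ close enough to $0$, such that
\begin{equation}\label{e:h}
\T h+\Delta_vh=-\chi
\end{equation}
and such that, for $-1<t<0$,
\begin{enumerate}
\item[\rm(i)] $h\le1$ and $h\le2m^{\frac1{2d+1}}$;
\item[\rm(ii)] $h\ge2c_0m$ in $Q_-$;
\item[\rm(iii)] $h\le c_0m$ if $\max(|x|,|v|)\ge R_0-1$.
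\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$, Kolmogorov's kernel \cite{kol} is the probability density on $\R^{2d}$ given by
\[
\gamma_s(y,w)=\Big(\frac{\sqrt3}{2\pi s^2}\Big)^d\exp\Big(-\frac{|w|^2}{4s}-\frac{3}{s^3}\Big|y-\frac s2w\Big|^2\Big)\le s^{-2d}.
\]
We set
\[
h(t,x,v)=\int_0^\infty\!\!\int_{\R^{2d}}\tilde\chi\;\gamma_s(y,w)\dd y\dd w\dd s,\qquad\tilde\chi=\chi(t+s,\,x+sv+y,\,v+w).
\]
This function is smooth and non-negative, and it vanishes at times later than the support of $\chi$. Equation~\eqref{e:h} is classical and can be checked as follows. The Fourier transform of $\gamma_s$ is $\exp(-\int_0^s|\sigma\xi+\eta|^2\dd\sigma)$, so that $\partial_s\gamma_s=(s\nabla_y+\nabla_w)^2\gamma_s$. Moreover $\T\tilde\chi=\partial_s\tilde\chi$ and $\Delta_v\tilde\chi=(s\nabla_y+\nabla_w)^2\tilde\chi$. Integrating by parts in $(y,w)$, we get
\[
\T h+\Delta_vh=\int_0^\infty\partial_s\Big(\int\tilde\chi\,\gamma_s\dd y\dd w\Big)\dd s=-\chi .
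\]

For any $\tau>0$, the range $s<\tau$ contributes at most $\tau$ to $h$, and the range $s>\tau$ at most $\tau^{-2d}m$. When $t>-1$, only $s<1$ contributes. Taking $\tau=1$ and $\tau=m^{1/(2d+1)}$ gives (i).

Next, a change of variables gives $h(z)=\int\Gamma(z,z')\chi(z')\dd z'$, where
\[
\Gamma(z,z')=\gamma_s(x'-x-sv,\,v'-v)\quad\text{if }s:=t'-t>0,
\]
and $\Gamma=0$ otherwise. On the compact set $\overline{Q_-}\times\overline{Q_*}$ we have $s\ge1/4$, so $\Gamma$ is continuous and positive there. Calling its minimum $2c_0$, we get (ii).

Finally, let $z'\in Q_*$ and $0<s<1$, and set $N=\frac14|v'-v|^2+3|x'-x-\frac s2(v+v')|^2$. Then
\[
\Gamma(z,z')\le s^{-2d}e^{-N/s}\le(2d)!\,N^{-2d}\qquad\text{and}\qquad\max(|x|,|v|)\le2+2\sqrt N .
\]
For $R_0$ large enough, depending only on $d$, we thus have $\Gamma(z,z')\le c_0$ whenever $\max(|x|,|v|)\ge R_0-1$. This gives (iii).
\end{proof}

\subsection{The choice of the exponent}

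Let $(\lambda_1,\lambda_2)$ be either $(\lambda,1)$ or $(1,\lambda)$. For all $a,b\in\R^d$,
\begin{equation}\label{e:young}
p(1-p)\lambda_1|a|^2-2p(1+\Lambda)|a||b|+2\lambda_2|b|^2\ \ge\ \frac p4\lambda_1|a|^2+\lambda_2|b|^2 .
\end{equation}
Indeed, \eqref{e:p} implies $p\le\frac18$ and $2p(1+\Lambda)|a||b|=\sqrt{2p\lambda}\,|a||b|\le\frac p2\lambda_1|a|^2+\lambda_2|b|^2$.

\section{A crossover inequality}\label{s:cross}

\begin{proof}[Proof of Proposition~\ref{p:cross}]
Replacing $f$ with $f+\eps$ and letting $\eps\to0$ at the end, we may assume that $f\ge\eps>0$. Let $\chi,m,h$ be as in Lemma~\ref{l:pot}, and set
\[
u=(h-c_0m)_+,\qquad Y(t)=\int f^pu^2\dxv,\qquad a=u\frac{\nabla_vf}f,\qquad b=\nabla_vu .
\]
By (iii), $u(t,\cdot)$ is supported in $\overline B_{R_0-1}\times\overline B_{R_0-1}$ for $-1<t<0$. We can therefore apply Lemma~\ref{l:chain} with $\varphi=u^2$, $\psi=0$ and $\beta(s)=s^p$ for $s\ge\eps$, continued by its tangent line for $s<\eps$. Here $\zeta=pf^{p-1}u^2$, and we get
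\[
Y'\ge\int f^p\,\T(u^2)\dxv+\int f^p\Big[p(1-p)Aa\cdot a-2pAa\cdot b+puB\cdot a\Big]\dxv .
\]
By \eqref{e:h}, $\T(u^2)=-2u(\Delta_vh+\chi)$. The gradient $\nabla_v(f^pu)=f^p(pa+b)$ vanishes almost everywhere in $\{u=0\}$, and $\nabla_vh=b$ in $\{u>0\}$. An integration by parts in $v$ thus gives
\[
\int f^p\,\T(u^2)\dxv=\int f^p\Big[2pa\cdot b+2|b|^2-2u\chi\Big]\dxv .
\]
By \eqref{e:ell} and \eqref{e:young} with $(\lambda_1,\lambda_2)=(\lambda,1)$, the quadratic terms satisfy
\[
p(1-p)Aa\cdot a+2p(\Id-A)a\cdot b+2|b|^2\ge\frac{p\lambda}4|a|^2 .
\]
The drift term satisfies $|puB\cdot a|\le\frac{p\lambda}4|a|^2+u^2$, because $p\Lambda^2\le\lambda$. Since $u\le1$ by (i), we arrive at
\[
Y'+Y\ge-2\int f^p\chi\dxv\qquad\text{in }\D'(-1,0).
\]
Now $Y$ vanishes near $t=0$. Multiplying by $e^t$ and integrating from $t$ to $0$, we find $Y(t)\le2e\int f^p\chi\dz$ for almost every $t\in(-1,0)$. By (ii), $u\ge c_0m$ in $Q_-$, and hence
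\[
c_0^2\Big(\int\chi\dz\Big)^2\int_{Q_-}f^p\dz\le\int_{-1}^{-3/4}Y(t)\dd t\le\frac e2\int f^p\chi\dz .
\]
We conclude by letting $\chi\to\un_E$ and using dominated convergence.
\end{proof}

\section{The weak Harnack inequality}\label{s:whi}

We first prove the measure estimate, by exchanging the roles of $f$ and $h$.

\begin{proof}[Proof of Proposition~\ref{p:measure}]
Fix $\psi\in\D((-\frac12,1)\times B_1\times B_1)$, depending only on $d$, with $0\le\psi\le2$ and $\psi=2$ in $Q_+$. For $k\ge0$, define in $Q^0$
\[
u_k=(\psi-k-f)_+\qquad\text{and}\qquad E_k=\{u_k>0\}.
\]
Since $f\ge0$, we have $0\le u_k\le\psi\le2$ and $E_k\subset\{f<2\}\cap Q_*$.
\medskip

\noindent\textsc{Step 1.} We claim that
\begin{equation}\label{e:gain}
\int u_k^2\dz\le C|E_k|^{1+\frac1{2d+1}}.
\end{equation}
Let $\chi,m,h$ be as in Lemma~\ref{l:pot}, and let $\tau=m^{1/(2d+1)}$. The function $H=h+\tau$ also solves \eqref{e:h}, and $\tau\le H\le3\tau$ in $Q^0$ by (i). Set
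\[
u=u_k,\qquad Y(t)=\int H^pu^2\dxv,\qquad a=u\frac{\nabla_vH}H,\qquad b=\nabla_vu .
\]
We apply Lemma~\ref{l:chain} with $\psi-k$ in place of $\psi$ and with $\beta(s)=-\min(s,0)^2$, so that $\beta(g)=-u^2$ and $\beta'(g)=2u$. For $\varphi$ we take $H^p$ times a cut-off function of $(x,v)$, supported in $B_2\times B_2$ and equal to $1$ in $B_1\times B_1$. The cut-off does not appear in the result, since $u\le\psi$. We get
\[
-Y'\ge\int\Big[-u^2\,\T(H^p)-2A\nabla_vf\cdot\nabla_v(H^pu)+2(B\cdot\nabla_vf-\T\psi)H^pu\Big]\dxv .
\]
By \eqref{e:h}, $-\T(H^p)=pH^{p-1}(\Delta_vH+\chi)$, and an integration by parts in $v$ gives
\[
-\int u^2\,\T(H^p)\dxv=\int H^p\Big[p(1-p)|a|^2-2pa\cdot b\Big]\dxv+p\int H^{p-1}u^2\chi\dxv .
\]
Moreover $\nabla_v(H^pu)=H^p(pa+b)$. Almost everywhere, $\nabla_vf=\nabla_v\psi-b$ in $E_k$, while $u$, $a$ and $b$ vanish outside $E_k$. Therefore
\[
-Y'\ge p\int H^{p-1}u^2\chi\dxv+\int\un_{E_k}H^p(J_1+J_2)\dxv,
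\]
where
\begin{align*}
J_1&=p(1-p)|a|^2+2p(A-\Id)b\cdot a+2Ab\cdot b,\\
J_2&=-2A\nabla_v\psi\cdot(pa+b)+2u\big(B\cdot(\nabla_v\psi-b)-\T\psi\big).
\end{align*}
By \eqref{e:ell} and \eqref{e:young} with $(\lambda_1,\lambda_2)=(1,\lambda)$, we have $J_1\ge\frac p4|a|^2+\lambda|b|^2$. Since $u\le2$, we also have $|J_2|\le C(1+|a|+|b|)$. Hence $J_1+J_2\ge-C$.

The function $Y$ is non-negative and vanishes for $t<-\frac12$. Integrating in time thus yields
\[
p\int H^{p-1}u^2\chi\dz\le C\int_{E_k}H^p\dz .
\]
As $H^{p-1}\ge(3\tau)^{p-1}$ and $H^p\le(3\tau)^p$, this implies
\[
\int u^2\chi\dz\le C\tau|E_k|=C\Big(\int\chi\dz\Big)^{\frac1{2d+1}}|E_k| .
\]
Letting $\chi\to\un_{E_k}$ proves \eqref{e:gain}.
\medskip

\noindent\textsc{Step 2.} The function $U(k)=\int u_k\dz=\int_k^\infty|E_l|\dd l$ is Lipschitz continuous, with $U'(k)=-|E_k|$ for almost every $k$. It is positive in $[0,1)$, because $\psi=2$ in $Q_+$ and $\inf_{Q_+}f\le1$. By the Cauchy-Schwarz inequality and \eqref{e:gain},
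\[
U(k)\le C|E_k|^{1+\frac1{4d+2}} .
\]
With $\alpha=\frac1{4d+3}$, this gives $-U'\ge cU^{1-\alpha}$, that is $(U^\alpha)'\le-\alpha c$, almost everywhere in $(0,1)$. Integrating, we obtain $U(0)^\alpha\ge\alpha c$. Since $U(0)\le2|E_0|\le2|\{f<2\}\cap Q_*|$, the proposition holds with $\delta_0=\frac12(\alpha c)^{1/\alpha}$.
\end{proof}

The main result now follows by combining the two propositions.

\begin{proof}[Proof of Theorem~\ref{t:whi}]
Take any $M>\inf_{Q_+}f+\|S\|_{L^\infty(Q^0)}$ and set
\[
\tilde f=\frac{f+(1+t)\|S\|_{L^\infty(Q^0)}}{M}.
\]
This is a non-negative super-solution of \eqref{e:main} in $Q^0$ with zero source, and $\inf_{Q_+}\tilde f\le1$. By Proposition~\ref{p:measure}, the set $E=\{\tilde f<2\}\cap Q_*$ has measure at least $\delta_0$. By Proposition~\ref{p:cross},
\[
M^{-p}\int_{Q_-}f^p\dz\le\int_{Q_-}\tilde f^p\dz\le\frac{C_d}{|E|^2}\int_E\tilde f^p\dz\le\frac{2^pC_d}{\delta_0}.
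\]
Letting $M$ decrease to $\inf_{Q_+}f+\|S\|_{L^\infty(Q^0)}$ gives the theorem with $C=2(C_d/\delta_0)^{1/p}$.
\end{proof}

\appendix

\section{Appendix: the chain rule}\label{a:chain}

We use Friedrichs' standard mollification argument.

\begin{proof}[Proof of Lemma~\ref{l:chain}]
Set $F=A\nabla_vf$ and $G=B\cdot\nabla_vf-\T\psi$. These functions belong to $L^2(\Omega)$, and $\T g\ge\nabla_v\cdot F+G$ in $\D'(\Omega)$. Replacing $\varphi$ with $\theta(t)\varphi$, where $0\le\theta\in\D(I)$, we see that it is enough to prove
\begin{equation}\label{e:weak}
\int\Big[\beta(g)\T\varphi-F\cdot\nabla_v\zeta+G\zeta\Big]\dz\le0
\end{equation}
when $\varphi$ has compact support in $\Omega$.

Let $\rho_\eps(z)=\eps^{-1-2d}\rho(z/\eps)$ be a standard non-negative mollifier, and let $g_\eps,F_\eps,G_\eps$ be the convolutions of $g,F,G$ with $\rho_\eps$. For small $\eps$ we have, pointwise near the support of $\varphi$,
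\[
\T g_\eps\ge\nabla_v\cdot F_\eps+G_\eps+r_\eps,\qquad r_\eps:=\T g_\eps-(\T g)*\rho_\eps=g*(v\cdot\nabla_x\rho_\eps).
\]
Here $v\cdot\nabla_x\rho_\eps=\eps^{-1-2d}\kappa(z/\eps)$, where $\kappa=v\cdot\nabla_x\rho$ has compact support and zero integral. By continuity of translations in $L^2$, it follows that $r_\eps\to0$ in $L^2_{\mathrm{loc}}(\Omega)$. Multiplying by $\zeta^\eps=\beta'(g_\eps)\varphi\ge0$ and integrating by parts, we find
\[
\int\Big[\beta(g_\eps)\T\varphi-F_\eps\cdot\nabla_v\zeta^\eps+(G_\eps+r_\eps)\zeta^\eps\Big]\dz\le0 .
\]
Since $\beta'$ is Lipschitz continuous, $\beta(g_\eps)\to\beta(g)$ in $L^1_{\mathrm{loc}}$, $\zeta^\eps\to\zeta$ in $L^2$, and $\nabla_v\zeta^\eps$ is bounded in $L^2$. Hence $\nabla_v\zeta^\eps$ converges weakly in $L^2$ to $\nabla_v\zeta$. As $F_\eps\to F$ and $G_\eps\to G$ strongly in $L^2_{\mathrm{loc}}$, we obtain \eqref{e:weak} in the limit.
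\end{proof}

\begin{thebibliography}{99}

\bibitem{adglmr} F.~Anceschi, H.~Dietert, J.~Guerand, A.~Loher, C.~Mouhot and A.~Rebucci, \emph{Poincar\'e inequality and quantitative De Giorgi method for hypoelliptic operators}, arXiv:2401.12194.

\bibitem{bg} E.~Bombieri and E.~Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math., 15 (1972), pp.~24--46.

\bibitem{bm} G.~Brigati and C.~Mouhot, \emph{Introduction to quantitative De Giorgi methods}, arXiv:2510.11481.

\bibitem{cd} A.~Carbonaro and O.~Dragi\v{c}evi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc., 22 (2020), pp.~3175--3221.

\bibitem{dg} E.~De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3), 3 (1957), pp.~25--43.

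\bibitem{dh} H.~Dietert and J.~Hirsch, \emph{Regularity for rough hypoelliptic equations}, arXiv:2209.08077.

\bibitem{dmnz} H.~Dietert, C.~Mouhot, L.~Niebel and R.~Zacher, \emph{Critical trajectories in kinetic geometry}, arXiv:2508.14868.

\bibitem{dn} H.~Dietert and L.~Niebel, \emph{Nash's $G$ bound for the Kolmogorov equation}, arXiv:2510.21621.

\bibitem{gimv} F.~Golse, C.~Imbert, C.~Mouhot and A.~F.~Vasseur, \emph{Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 19 (2019), pp.~253--295.

\bibitem{gi} J.~Guerand and C.~Imbert, \emph{Log-transform and the weak Harnack inequality for kinetic Fokker-Planck equations}, J. Inst. Math. Jussieu, 22 (2023). Statement numbers refer to the preprint arXiv:2102.04105.

\bibitem{gm} J.~Guerand and C.~Mouhot, \emph{Quantitative De Giorgi methods in kinetic theory}, J. \'Ec. polytech. Math., 9 (2022), pp.~1159--1181.

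\bibitem{is} C.~Imbert and L.~Silvestre, \emph{The weak Harnack inequality for the Boltzmann equation without cut-off}, J. Eur. Math. Soc., 22 (2020), pp.~507--592.

\bibitem{kol} A.~Kolmogoroff, \emph{Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung)}, Ann. of Math. (2), 35 (1934), pp.~116--117.

\bibitem{lu} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

\bibitem{abp} A.~Loher, C.~Mooney, C.~Mouhot, L.~Niebel, L.~Silvestre and Y.~Zhu, \emph{An Aleksandrov estimate for kinetic equations with rough coefficients}, arXiv:2610.13921.

\bibitem{moser64} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math., 17 (1964), pp.~101--134.

\bibitem{moser71} J.~Moser, \emph{On a pointwise estimate for parabolic differential equations}, Comm. Pure Appl. Math., 24 (1971), pp.~727--740.

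\bibitem{nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math., 80 (1958), pp.~931--954.

\bibitem{nz} L.~Niebel and R.~Zacher, \emph{On a kinetic Poincar\'e inequality and beyond}, J. Funct. Anal. (2025).

\bibitem{pp} A.~Pascucci and S.~Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math., 6 (2004), pp.~395--417.

\bibitem{stam} G.~Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier, 15 (1965), pp.~189--258.

\bibitem{tru} N.~S.~Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math., 21 (1968), pp.~205--226.

\bibitem{wz} W.~Wang and L.~Zhang, \emph{The $C^\alpha$ regularity of a class of non-homogeneous ultraparabolic equations}, Sci. China Ser. A, 52 (2009), pp.~1589--1606.

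\end{thebibliography}

\end{document}
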